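\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\diag}{\mathrm{diag}}

\title{How Much Ground Truth Does Regression\\ on AI-Generated Labels Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Battaglia, Christensen, Hansen, and Sacher show that regression on AI-generated variables is biased, and remove the bias when $\kappa$, the ratio of measurement error to sampling error, is bounded. With $n$ generated labels, their correction checks a random sample of size $m\gg\sqrt n$ against the truth. We let $\kappa$ be unbounded and determine how many checks are needed. When misclassification is independent of the other data given the true label, the minimax rate over all estimators and all sequential audits is $n^{-1/2}(1+\kappa/\sqrt{1+N})$. Here $N$ measures how many mistakes an audit can find, and is given by a Neyman--Pearson power curve. First-order equivalence to regression on the true labels is attainable if and only if $\kappa/\sqrt{1+N}\to0$. Random audits cannot improve on $\sqrt n$, but in those authors' simulation design a targeted audit needs only $m\to\infty$. With independent regression errors, we also obtain root-$n$ inference with no audit, and the minimax rate for weak effects.
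\end{abstract}

\section{Introduction}

Labels produced by classifiers and language models have become common regressors in applied economics. Millions of them can be generated cheaply, but checking one against the truth usually takes a person's time. A researcher therefore needs to know how many labels to check, and which ones.

\citet{BCHS}, henceforth BCHS, study the \emph{two-step strategy}, which runs ordinary least squares (OLS) on the generated variables. Their Theorem~1 shows that it has the usual variance and a bias proportional to a finite constant $\kappa$. For a binary label, $\kappa$ is the limit of $\sqrt n$ times the false-positive rate. Their Theorem~4 removes the bias at no first-order cost, given a consistent estimate of it. For labels, the estimate comes from a random sample of size $m$ with $m/\sqrt n\to\infty$. \citet{CGP} allow unequal false-positive and false-negative rates and justify a bootstrap, under the same two rate conditions. When $\kappa$ is infinite or no ground truth is available, BCHS turn to a parametric likelihood.

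We relax both rate conditions as far as is possible. Let $r\to0$ bound the misclassification rate and put $\kappa_n=\sqrt n\,r$, which may diverge. Say that an estimator has the \emph{oracle property} if it is first-order equivalent to OLS on the true variables. Under the moment conditions of BCHS, a random audit delivers this property whenever $\kappa_n/\sqrt{1+mr}\to0$. Without further information, no audit and no estimator can weaken this condition.

Our main result, Theorem~\ref{thm:main}, goes beyond this worst case. Suppose that misclassification is \emph{nondifferential}, meaning independent of the outcome and controls given the true label, as in the likelihood of BCHS. For each distribution of the data and any number of categories, the oracle property is attainable if and only if
\[
 \kappa_n/\sqrt{1+N}\to0,
\]
where $N$ is an explicit measure of the number of mistakes that the best audit can find. When the condition fails, the same ratio gives the minimax rate. For fixed $\kappa>0$, the threshold for $m$ falls from $\sqrt n$ to $\sqrt n\,e^{-d\sqrt{\log n}}$ when the errors are normal and the effect is $d$ standard deviations. With bounded errors, or in the simulation design of BCHS, any diverging number of checks suffices.

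We then ask what can be done with no checks at all. If the regression error is independent of the labels and controls, two polynomial residuals give root-$n$ inference without a parametric model, whether or not $r\to0$. We find the minimax rate in this model as a function of $n$, $m$, $r$ and the size of the effects.

Several ingredients have precedents. Correcting OLS with an estimated error moment goes back to \citet{Aigner}; see also \citet{Fuller}. Choosing informative units to validate is the subject of two-phase designs \citep{TZL} and active inference \citep{ZC}. That work minimizes a variance for a fixed distribution of the data. With vanishing error rates, we find that the design changes the order of the required audit. Power curves appear in the study of label noise by \citet{SBH}, who identify error rates without an audit under an irreducibility condition, which we do not impose.

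\citet{CHL08} identify the effect of a misclassified binary regressor from higher moments, and \citet{DG} do so under endogeneity with an instrument. \citet{CHL09} treat several categories by sieve likelihood, under monotonicity and a rank condition. What Section~\ref{sec:joint} adds is uniformity over classifiers and the sharp rate. It adapts the root-finding method of \citet{Lindsay} and the moment-matching lower bounds used for mixtures \citep{HK}. Other recent ways to avoid ground truth rely on multiple measurements \citep{CE,ES}.

Section~\ref{sec:example} explains the ideas in an example, and Section~\ref{sec:setup} sets up the general problem. Section~\ref{sec:kappa} extends the theory of BCHS to unbounded $\kappa$. Section~\ref{sec:how} gives the two methods and their optimality, and Section~\ref{sec:end} concludes. Proofs are in the appendix.

\section{A Simple Example}\label{sec:example}

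\subsection{Model}

Let $Y_i=\alpha+\gamma\theta_i+\varepsilon_i$, where $\theta_i\in\{0,1\}$ has mean $\pi$. A classifier reports $\hat\theta_i$, which is independent of $Y_i$ given $\theta_i$. False positives and false negatives each occur with probability $\omega=\kappa/\sqrt n$. The population slope of $Y_i$ on $\hat\theta_i$ is
\[
 \gamma\Big(1-\frac{\omega}{\pi(1-\pi)}\Big).
\]

\subsection{Problem with Random Audits}

To make the remaining bias $o(n^{-1/2})$, we must learn $\omega$ with relative error $o(1/\kappa)$. An audit that finds $N$ mistakes has relative error of about $N^{-1/2}$, so it must find many more than $\kappa^2$ of them. A random audit of size $m$ finds about $m\omega$. It therefore needs $m\gg\kappa\sqrt n$, and almost all of that effort goes to confirming correct labels.

\subsection{Proposed Solutions}

The first solution looks for mistakes where they are common. For any set $\mathcal A$ that $Y_i$ hits with positive probability when $\theta_i=1$,
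\[
 \frac{\Pr(\hat\theta_i=0,\ \theta_i=1,\ Y_i\in\mathcal A)}{\Pr(\hat\theta_i=1,\ \theta_i=1,\ Y_i\in\mathcal A)}=\frac{\omega}{\pi-\omega}.
\]
So we may confine the audit to any convenient set. If $\gamma>0$, the natural units to check are the predicted negatives with the largest outcomes.

The second solution applies when $\varepsilon_i$ is independent of $(\theta_i,\hat\theta_i)$. Let $D_j$ be the difference between the $j$th cumulants of $Y_i$ given $\hat\theta_i=1$ and given $\hat\theta_i=0$. As in \citet{CHL08}, three moments determine the effect:
\[
 \gamma^2=D_1^2+3(D_2/D_1)^2-2D_3/D_1 .
\]
This uses no ground truth, but its sampling error is of order $n^{-1/2}\gamma^{-2}$ for small $\gamma$. We will see that no estimator has a better rate than the better of this formula and an audit.

\section{General Setup}\label{sec:setup}

The regression is
\[
 Y_i=\gamma^T\theta_i+\alpha^Tq_i+\varepsilon_i=\psi^T\xi_i+\varepsilon_i,\qquad \E[\xi_i\varepsilon_i]=0,
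\]
where $\psi=(\gamma,\alpha)$ and $\xi_i=(\theta_i,q_i)$. We observe $O_i=(Y_i,q_i,\hat\theta_i)$ and write $\hat\xi_i=(\hat\theta_i,q_i)$. The pairs $(O_i,\theta_i)$, $i\le n$, are i.i.d.\ from a law that may change with $n$. Dimensions are fixed. We drop the index $i$ when convenient.

Let $\hat\psi$ and $\hat\psi^o$ be the OLS estimators from regressing $Y$ on $\hat\xi$ and on $\xi$. Let $\hat V$ and $\hat V^o$ be the heteroskedasticity-robust estimators of their asymptotic variances. An estimator $\tilde\psi$ has the \emph{oracle property} if $\sqrt n(\tilde\psi-\hat\psi^o)\to_p0$.

For labels, $\theta$ and $\hat\theta$ are the indicator vectors of a true category $S$ and a predicted category $\hat S$ in $\{1,\dots,K\}$, with $K\ge2$. The controls then exclude the constant. Put $W=(Y,q)$ and $\omega_{jk}=\Pr(\hat S=j,S=k)$.

A \emph{procedure with budget} $m\le n$ sees $O_1,\dots,O_n$, asks for at most $m$ of the $S_i$, and reports an estimate. Each request may depend on everything seen so far and on independent randomization. The procedure is \emph{blind} if its requests do not use $W_1,\dots,W_n$. Auditing a random sample is blind, as is auditing a random sample of predicted positives.

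We call $\ell_n$ the \emph{minimax rate} over classes $\mathcal P_n$ if two conditions hold for all large $n$. First, for each $\tau>0$ there are a constant $C$ and a procedure with $\sup_{\mathcal P_n}\Pr(\|\tilde\psi-\psi\|>C\ell_n)\le\tau$. Second, for some $c>0$ every procedure has $\sup_{\mathcal P_n}\Pr(\|\tilde\psi-\psi\|\ge c\ell_n)\ge1/3$. Thus $\ell_n$ is the order of the radius of the best uniformly valid confidence ball.

\section{Why $\kappa$ Need Not Be Bounded}\label{sec:kappa}

This section applies to any generated variable. Define
\[
 \hat Q=\frac1n\sum_{i=1}^n\hat\xi_i\hat\xi_i^T,\qquad R=\E[\hat\xi(\hat\xi-\xi)^T],\qquad \hat\psi^{bc}=(\hat Q-\hat R)^{-1}\hat Q\hat\psi,
\]
where $\hat R$ is an estimate of $R$. This is the multiplicative correction of BCHS. Their framework has $\sqrt n\,R$ converging to a finite limit.

\begin{assumption}\label{as:general}
For a constant $L$:
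\begin{enumerate}[label=(\roman*),nosep]
\item $\|\theta\|,\|\hat\theta\|,\|\psi\|\le L$, $\E[\|q\|^4+\varepsilon^4]\le L$, and $\E[\xi\xi^T]\succeq I/L$.
\item $\E[\hat\theta\varepsilon]=0$ and $\E\|\hat\theta-\theta\|\to0$.
\end{enumerate}
\end{assumption}

The measurement error may vanish arbitrarily slowly and may be correlated with the controls.

\begin{theorem}\label{thm:general}
Suppose that Assumption~\ref{as:general} holds. Then:
\begin{enumerate}[nosep]
\item $\hat\psi=\hat\psi^o-\hat Q^{-1}R\psi+o_p(n^{-1/2})$, and $\hat V-\hat V^o\to_p0$.
\item If $\hat R\to_p0$, then $\hat\psi^{bc}=\hat\psi^o+(\hat Q-\hat R)^{-1}(\hat R-R)\psi+o_p(n^{-1/2})$.
\end{enumerate}
\end{theorem}

So $\hat\psi^{bc}$ has the oracle property exactly when $\sqrt n(\hat R-R)\psi\to_p0$, and two-step standard errors can then be used with it. The theorem is elementary. Its role is to reduce the problem to estimating $R$.

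For labels with $\Pr(\hat S\ne S)\le r$ and bounded controls, let $\hat R$ average $\hat\xi_i(\hat\xi_i-\xi_i)^T$ over $m$ random units, with $\hat R=0$ if $m=0$. Each summand is bounded and is nonzero with probability at most $r$. Hence
\begin{equation}\label{eq:random}
 \E\|\hat R-R\|\le C\min\{r,\sqrt{r/m}\}\asymp r/\sqrt{1+mr}.
\end{equation}
Under the BCHS condition $\E[q(\hat\theta-\theta)^T]=0$, only the label block of $R$ needs estimating, and the controls may be unbounded. The oracle property thus holds whenever $r\to0$ and $\kappa_n/\sqrt{1+mr}\to0$.

\begin{remark}
The additive correction of BCHS equals $(I-(\hat Q^{-1}\hat R)^2)\hat\psi^{bc}$. It keeps a bias of order $r^2$, which matters once $r$ reaches $n^{-1/4}$.
\end{remark}

\section{How To Debias with Few Labels}\label{sec:how}

\subsection{Bias Correction with a Targeted Audit}

Suppose that $\hat S$ is independent of $W$ given $S$. Let $\Pi_{jk}=\Pr(\hat S=j\mid S=k)$ and $p=\E[\hat\theta]$. Since $\E[\hat\theta\mid\theta,W]=\Pi\theta$,
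\begin{equation}\label{eq:R}
 R=\begin{bmatrix}\diag(p)-\Pi\,\diag(\Pi^{-1}p)&0\\ \E[q\hat\theta^T](I-\Pi^{-T})&0\end{bmatrix},
 \qquad \Pi_{jk}=\frac{\lambda_{jk}}{\sum_l\lambda_{lk}},\qquad \lambda_{jk}=\frac{\omega_{jk}}{\omega_{kk}}.
\end{equation}
It suffices to estimate the ratios $\lambda_{jk}$. Put $m'=\lfloor m/(2K^2)\rfloor$. For each pair $j\ne k$, choose a \emph{screening rule} $\phi$ with values in $[0,1]$, and flag each unit independently with probability $\phi(W_i)$. Then proceed as follows.
\begin{enumerate}[label=(\roman*),nosep]
\item Audit the flagged units with $\hat S_i=j$, stopping after $m'$. Let $X$ be the number found to have $S_i=k$.
\item Let $M$ be the number of flagged units with $\hat S_i=k$. Audit the first $\min(M,m')$ of them, and let $\hat a$ be the share with $S_i=k$.
\item Set $\hat\lambda_{jk}=X/(M\hat a)$, or zero if this is undefined.
\end{enumerate}
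Form $\hat R$ by inserting these estimates and sample means into \eqref{eq:R}.

To state how well this can work, fix a reference law for $(S,W)$. Let $\pi_k=\Pr(S=k)$ and let $G_k$ be the law of $W$ given $S=k$. Define
\[
 \bar G=\frac1K\sum_kG_k,\qquad G_k^r=(1-r)G_k+r\bar G .
\]

\begin{assumption}\label{as:audit}
\begin{enumerate}[label=(\roman*),nosep]
\item Under the reference law, all $\pi_k>0$, $\E\|W\|^4<\infty$, $\E[\xi\xi^T]$ is nonsingular, $\E\varepsilon^2>0$, and $\gamma_1,\dots,\gamma_K$ are distinct.
\item The error bound $r=r_n$ is positive and tends to zero.
\item $\mathcal P_n$ consists of all laws under which $\hat S$ is independent of $W$ given $S$, $\Pr(\hat S\ne S)\le r$, $\Pr(S=k)\ge\pi_k/2$, and the law $F_k$ of $W$ given $S=k$ satisfies $G_k/2\le F_k\le2G_k^r$.
\end{enumerate}
\end{assumption}

The class contains the sequences that hold the law of $(Y,\theta,q)$ fixed, as BCHS do. It also lets each $F_k$ absorb a fraction of order $r$ of the other categories. Unlabeled data cannot distinguish such a change from misclassification. No smoothness or homoskedasticity is assumed.

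The key quantity is the power of the best test of $G_j^r$ against $G_k^r$:
\begin{equation}\label{eq:N}
 \beta_{jk}(u)=\sup\Big\{\int\phi\,dG_k^r:\ 0\le\phi\le1,\ \int\phi\,dG_j^r\le u\Big\},
 \qquad N_{jk}=nr\,\beta_{jk}(m/n).
\end{equation}
The sample holds up to about $nr$ mistakes of type $(j,k)$, and an audit of size $m$ can reach a fraction of order $\beta_{jk}(m/n)$ of them. Constant tests and the inequality $rG_k^r\le KG_j^r$ give $mr\le N_{jk}\le Km$.

\begin{theorem}[Optimal audits]\label{thm:main}
Suppose that Assumption~\ref{as:audit} holds. Let $0\le m\le n$ be any sequence of budgets, and put $\kappa_n=\sqrt n\,r$ and $N=\min_{j\ne k}N_{jk}$. Then:
\begin{enumerate}
\item The minimax rate over $\mathcal P_n$ is
\[
 \frac1{\sqrt n}\Big(1+\frac{\kappa_n}{\sqrt{1+N}}\Big).
\]
\item Some procedure has the oracle property along every sequence in $\mathcal P_n$ if and only if $\kappa_n/\sqrt{1+N}\to0$.
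\end{enumerate}
Both bounds are attained by $\hat\psi^{bc}$ with a targeted audit. If $K=2$ and the class is restricted to balanced errors, $\omega_{12}=\omega_{21}$, the conclusions hold with $N=\max(N_{12},N_{21})$. If only blind procedures are allowed, they hold for either class with $N=mr$.
\end{theorem}

Balance is imposed by BCHS whenever their regression has an intercept. For binary labels the criterion takes a simple form. Let $\beta^0_{jk}$ be the curve in \eqref{eq:N} with $r=0$. Let $\beta^0$ be the smaller of $\beta_{12}^0$ and $\beta_{21}^0$, or the larger if errors are balanced.

\begin{corollary}\label{cor:binary}
Suppose that Assumption~\ref{as:audit} holds, $K=2$, and $\kappa_n$ is bounded away from zero. The oracle property is attainable if and only if
\[
 m/\kappa_n^2\to\infty\qquad\text{and}\qquad\beta^0(m/n)/r\to\infty .
\]
With no controls and $\kappa_n\to\kappa\in(0,\infty)$, the conditions in Table~\ref{tab} are necessary and sufficient.
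\end{corollary}

\begin{table}[ht]
\centering
\caption{Audit size needed for the oracle property}\label{tab}
\smallskip
{\small
\begin{tabular}{lll}
\toprule
Audit & Reference law of the errors & Condition\\
\midrule
Blind & Any & $m/\sqrt n\to\infty$\\
Best & Logistic, common scale & $m/\sqrt n\to\infty$\\
Best & $N(0,\sigma^2)$, with $d=|\gamma_2-\gamma_1|/\sigma$ & $m\,e^{d\sqrt{\log n}}/\sqrt n\to\infty$\\
Best & Bounded, common to both categories & $m\to\infty$\\
Best & BCHS simulation design & $m\to\infty$\\
\bottomrule
\end{tabular}}
\par\smallskip
\parbox{0.9\textwidth}{\footnotesize\emph{Note}: The last row has $Y=10+\theta+(0.3+0.2\theta)Z$, with $\theta\in\{0,1\}$, $Z\sim N(0,1)$, and balanced errors.}
\end{table}

Balanced laws without controls satisfy the moment and orthogonality conditions of BCHS. With logistic errors, $N\asymp mr$ for all $m$ and $r$. So under those conditions alone, the requirement $\kappa_n/\sqrt{1+mr}\to0$ from Section~\ref{sec:kappa} cannot be weakened by any uniformly valid procedure.

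The screening rule behind Theorem~\ref{thm:main} depends on the reference law and on $r$. For binary labels it can be replaced by a ranking. Fix a pair $(j,k)$ and a real-valued score of $W$, breaking ties with independent uniforms. Take as a cutoff the $\lfloor m'/4\rfloor$th largest score among the first half of the units that have $\hat S_i=j$; here ``first half'' means $i\le n/2$. Run steps (i)--(iii) on the units $i>n/2$, flagging scores above the cutoff. Let $\beta^{\rm sc}(u)$ be the infimum of $G_k(\mathcal A)$ over upper level sets $\mathcal A$ of the score with $G_j(\mathcal A)\ge u$.

\begin{proposition}\label{prop:rank}
Suppose that Assumption~\ref{as:audit} holds, $K=2$, $m/n\to0$, and $\beta^{\rm sc}(u)\ge u$ for small $u$. There is $c>0$ such that, if $\nu=\min\{nr\beta^{\rm sc}(cm/n),m\}\to\infty$, then $\hat\lambda_{jk}-\lambda_{jk}=O_p(r/\sqrt\nu)$ along every sequence in $\mathcal P_n$.
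\end{proposition}

If $dG_k/dG_j$ is nondecreasing in the score, then $\beta^{\rm sc}=\beta^0_{jk}$ on $(0,1]$ and the ranking is optimal. The score $Y$ or $-Y$ attains each of the last four thresholds in Table~\ref{tab}, with no knowledge of $r$ or of the error distribution.

\subsection{Joint Estimation without an Audit}\label{sec:joint}

We now restrict the regression error, and let misclassification depend on the controls. Let $v(q)$ list the monomials in $q$ of degree at most $K+1$.

\begin{assumption}\label{as:joint}
Fix a sufficiently large constant $L$. For $r,\delta\in(0,1]$, the class $\mathcal Q(r,\delta)$ consists of the laws such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\varepsilon$ is independent of $(S,\hat S,q)$, with $\E\varepsilon=0$ and $\E|\varepsilon|^{2K+3}\le L$.
\item $\|q\|,\|\psi\|\le L$, $\mathrm{Var}(q)\succeq I/L$, and the nonzero eigenvalues of $\E[v(q)v(q)^T]$ are at least $1/L$.
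\item $\delta\le|\gamma_k-\gamma_l|\le L\delta$ for all $k\ne l$.
\item $\Pr(\hat S\ne S)\le r$, and $\Pr(S=j\mid\hat S=j)\ge1/2+1/L$ for all $j$.
\item Whenever $f(1,\cdot),\dots,f(K,\cdot)$ are polynomials of degree at most $K+1$,
\begin{equation}\label{eq:relevance}
 \E[f(S,q)f(\hat S,q)]\ge L^{-1}\textstyle\sum_k\E[f(k,q)^2].
\end{equation}
\end{enumerate}
\end{assumption}

Condition (v) says that the predictions are informative. It holds if, given $q$, each diagonal entry of the joint probability table of $(\hat S,S)$ exceeds by $1/L$ the sum of the other entries in its row, and likewise in its column. So the error rate need not be small. For a fixed law of $(S,q)$ with each $\Pr(S=k\mid q)$ bounded away from zero, (v) holds for some $L$ once $r$ is small, because the polynomials form a finite-dimensional space.

Let $\zeta=(\zeta_2,\dots,\zeta_{K+1})$ be the cumulants of $\varepsilon$, and let $D=d/dx$. Put
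\[
 \Lambda_\zeta(t)=\sum_{d=2}^{K+1}\zeta_dt^d/d!,\qquad A_\gamma(x)=\prod_{k=1}^K(x-\gamma_k).
\]
For a polynomial $h$ of degree at most $K+1$, Taylor's formula gives
\begin{equation}\label{eq:operator}
 \E[h(x+\varepsilon)]=(e^{\Lambda_\zeta(D)}h)(x).
\end{equation}
For $b=(\gamma,\alpha,\zeta)$ define $H_0=e^{-\Lambda_\zeta(D)}A_\gamma$, $H_1=e^{-\Lambda_\zeta(D)}(xA_\gamma)$, and
\[
 g_i(b)=\begin{bmatrix}H_0(Y_i-\alpha^Tq_i)\\H_1(Y_i-\alpha^Tq_i)\end{bmatrix}\otimes\hat\theta_i\otimes v(q_i).
\]
Since $A_\gamma(\gamma_S)=0$, we have $\E g_i(b)=0$ at the true $b$, whatever the classifier does.

Let $\check b$ minimize $\|n^{-1}\sum_ig_i(\cdot)\|$ over a ball about the origin that contains a unit neighborhood of every admissible $b$. This criterion does not order the entries of $\check\gamma$. Let $E_1,\dots,E_K$ be the Lagrange basis polynomials at those entries. Assign to category $j$ the entry whose index $l$ maximizes
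\begin{equation}\label{eq:assign}
 \frac1n\sum_{i:\,\hat S_i=j}(e^{-\Lambda_{\check\zeta}(D)}E_l)(Y_i-\check\alpha^Tq_i).
\end{equation}
If this does not define an ordering, use any ordering.

\begin{theorem}\label{thm:joint}
Suppose that Assumption~\ref{as:joint} holds. Then:
\begin{enumerate}
\item For fixed $\delta$, along every sequence in $\mathcal Q(1,\delta)$, the singular values of $J=\E[\partial g_i(b)/\partial b^T]$ are bounded away from zero and
\[
 \sqrt n(\check b-b)=-(J^TJ)^{-1}J^T\frac1{\sqrt n}\sum_{i=1}^ng_i(b)+o_p(1).
\]
The sandwich variance estimator is consistent. Wald intervals have asymptotically correct coverage for each coefficient whose asymptotic variance stays bounded away from zero.
\item For any sequences $r,\delta\in(0,1]$ and $0\le m\le n$, the minimax rate over $\mathcal Q(r,\delta)$ is
\[
 \frac1{\sqrt n}+\min\Big\{\frac{\delta r}{\sqrt{1+mr}},\ \frac1{\sqrt n\,\delta^K}\Big\}.
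\]
\end{enumerate}
\end{theorem}

The first term in the minimum is attained with a random audit and the second by $\check b$. No combination of the two sources of information improves on the better one by more than a constant factor.

\begin{remark}
For a binary label, condition (iii) only indexes the size of the effect. With $m=0$, maximizing the rate over $\delta$ gives $n^{-1/2}(1+\kappa_n)^{2/3}$. The corresponding rate for the two-step strategy is $n^{-1/2}(1+\kappa_n)$.
\end{remark}

\section{Conclusion}\label{sec:end}

Bias correction does not require measurement error to be comparable to sampling error. For labels, it requires an audit that finds many more than $\kappa^2$ mistakes. Under nondifferential misclassification, Theorem~\ref{thm:main} gives the smallest such audit for each distribution of the data. It can be far smaller than $\sqrt n$.

The gains over a random audit rest on nondifferential misclassification or on independent regression errors, and our lower bound shows that some additional information is unavoidable. We have not determined the rate in Theorem~\ref{thm:joint} when three or more coefficients have gaps of different orders. Our optimality results concern labels and do not cover topic shares or indices.

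\appendix
\section{Proofs of Main Results}

Constants $c,C>0$ may change from line to line. They do not depend on $n$, $m$, $r$, $\delta$, or the law within a class.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The vector $u=\hat\xi-\xi$ is bounded, so $\E\|u\|^4\to0$. By Cauchy--Schwarz, $\E\|\hat\xi u^T\|^2\to0$ and $\E\|u\varepsilon\|^2\to0$. Also $\E[u\varepsilon]=0$. We have the identity
\begin{equation}\label{eq:identity}
 (\hat Q-\hat R)(\hat\psi^{bc}-\psi)=(\hat R-R)\psi+\frac1n\sum_i\xi_i\varepsilon_i+\frac1n\sum_i\big\{u_i\varepsilon_i-(\hat\xi_iu_i^T-R)\psi\big\}.
\end{equation}
The last sum is $o_p(n^{-1/2})$ by Chebyshev's inequality, and the one before it is $O_p(n^{-1/2})$. Both $\hat Q-\hat R$ and $n^{-1}\sum_i\xi_i\xi_i^T$ equal $\E[\xi\xi^T]+o_p(1)$. This proves part 2, and taking $\hat R=0$ gives the expansion in part 1.

Since $R\to0$, both $\hat\psi$ and $\hat\psi^o$ are consistent. The difference of their residuals therefore has sample fourth moment $o_p(1)$, as does $u$. The residuals and regressors have sample fourth moments $O_p(1)$. H\"older's inequality gives $\hat V-\hat V^o\to_p0$.
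\end{proof}

The next two lemmas give what an audit achieves and what it cannot exceed.

\begin{lemma}\label{lem:screen}
Take a sequence of laws in $\mathcal P_n$ and of nonrandom screening rules for the pair $(j,k)$. Put $\bar\phi=\int\phi\,dF_k$. Suppose that $\nu\to\infty$ and
\[
 n\Pr(\hat S=j,\ \text{flagged})\le m'/2,\qquad \Pr(\hat S=k,\ \text{flagged})\le C\bar\phi,\qquad \min\{nr\bar\phi,m\}\ge c\nu .
\]
Then $\hat\lambda_{jk}-\lambda_{jk}=O_p(r/\sqrt\nu)$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, the cap in step (i) binds with probability tending to zero. Without the cap, $X$ is binomial with parameters $n$ and $\omega_{jk}\bar\phi$, by conditional independence. Thus
\[
 X/(n\bar\phi)=\omega_{jk}+O_p\big(\sqrt{r/(n\bar\phi)}\big)=\omega_{jk}+O_p(r/\sqrt\nu).
\]
Put $\mu=\Pr(\hat S=k,\text{ flagged})$. Since $\omega_{kk}\ge c$, we have $\mu\asymp\bar\phi$, so $M=n\mu(1+O_p(\nu^{-1/2}))$. Given $M$, the share $\hat a$ is a binomial proportion with mean $\omega_{kk}\bar\phi/\mu\ge c$. With probability tending to one it uses at least $c\nu$ trials. Hence $M\hat a/(n\bar\phi)=\omega_{kk}(1+O_p(\nu^{-1/2}))$. Divide, and use $\omega_{jk}\le r$.
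\end{proof}

\begin{lemma}\label{lem:kl}
Let $P,P'$ be laws of $(O,S)$, and let $d(o)$ be the $\chi^2$ divergence of $P'(S\in\cdot\mid O=o)$ from $P(S\in\cdot\mid O=o)$. For any procedure, the laws $\mathbb P,\mathbb P'$ of everything it sees satisfy
\[
 \mathrm{KL}(\mathbb P'\|\mathbb P)\le n\chi^2(P'_O\|P_O)+\E'\sum_{i\ \mathrm{audited}}d(O_i).
\]
If the right side is at most $2/9$, then $\mathrm{TV}(\mathbb P,\mathbb P')\le1/3$, and under one of the two laws the procedure errs by at least $\|\psi'-\psi\|/2$ with probability at least $1/3$.
\end{lemma}

\begin{proof}
Given all the $O_i$ and the randomization, the $S_i$ are independent. So each newly requested label has its conditional law given $O_i$, whatever the earlier answers were. The chain rule and $\mathrm{KL}\le\chi^2$ give the bound. The rest is Pinsker's inequality and the usual reduction to a test between two points.
\end{proof}

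\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assumption~\ref{as:general} holds along every sequence in $\mathcal P_n$. The bounds on $F_k$ give its moment and rank conditions. The normal equations give $\E[\varepsilon\mid S]=0$, and hence $\E[\hat\theta\varepsilon]=0$ by conditional independence.

\emph{Step 1: upper bound.} Project each $\hat\lambda_{jk}$ onto $[0,Cr]$, with $C$ large enough that this interval contains $\lambda_{jk}$ throughout the class. We claim that
\begin{equation}\label{eq:lambda}
 \hat\lambda_{jk}-\lambda_{jk}=O_p\big(r/\sqrt{1+N_{jk}}\big)
\end{equation}
for a suitable $\phi$. By passing to subsequences, we may assume that $N_{jk}$ is bounded or diverges. The projection settles the bounded case.

In the other case $m\to\infty$. Let $u=m/n$, let $\phi^*$ attain $\beta=\beta_{jk}(u)$, and take $\phi=c_0(\phi^*+u)$ with $c_0$ small. Since $r\sum_lF_l\le2Kr\bar G\le2KG_j^r$,
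\[
 \Pr(\hat S=j,\text{ flagged})\le(4+4K)c_0u,\qquad \Pr(\hat S=k,\text{ flagged})\le\bar\phi+4Kc_0u .
\]
Also $\int\phi^*dG_k\ge\beta-r\int\phi^*d\bar G\ge\beta-u$, so
\[
 \bar\phi\ge c_0\max\{u,(\beta-u)/2\}\ge c_0\beta/3.
\]
Lemma~\ref{lem:screen} applies with $\nu=N_{jk}$ and proves \eqref{eq:lambda}. The blind rule $\phi=c_0u$ gives the same bound with $mr$ in place of $N_{jk}$.

In the balanced case, audit only the pair with the larger $N_{jk}$. The common error probability is $\omega=p_k\lambda_{jk}/(1+\lambda_{jk})$, and $\lambda_{kj}=\omega/(p_j-\omega)$. Estimating $p$ in these formulas adds an error $O_p(rn^{-1/2})$.

The expression \eqref{eq:R} is smooth in $\Pi$ near $I$, is linear in $(p,\E[q\hat\theta^T])$, and vanishes at $\Pi=I$. So in every case $\hat R-R=O_p(r/\sqrt{1+N}+rn^{-1/2})$. Theorem~\ref{thm:general} gives the upper bound in part 1 and sufficiency in part 2.

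\emph{Step 2: two laws with the same observables.} Let $P$ have $F_k=G_k^r$, $\Pr(S=k)=\pi_k$, and $\omega_{jk}=r/(2K^2)$ for $j\ne k$. The densities $f_k=dF_k/d\bar G$ satisfy $r\le f_k\le K$. The density of $W$ on the event $\hat S=j$ is $h_j=\sum_l\omega_{jl}f_l\ge cf_j$.

Define a matrix $\Gamma$ with zero row sums as follows. In the general case its only nonzero off-diagonal entry is $\Gamma_{jk}=1$, at a pair minimizing $N_{jk}$. In the balanced case $\Gamma_{12}=1/\pi_1$ and $\Gamma_{21}=1/\pi_2$. Let $\mathcal E$ be the set of these one or two pairs, so that $N_{jk}\le N$ on $\mathcal E$. For $0<s\le cr$, put $T=I+s\Gamma$, and let $P'$ be the nondifferential law with
\[
 f'=Tf,\qquad\omega'=\omega T^{-1}.
\]
Since $\omega'f'=\omega f$, the law of $O$ is unchanged. For $l\ne j$,
\begin{equation}\label{eq:perturb}
 \omega'_{jl}-\omega_{jl}=-s\omega_{jj}\Gamma_{jl}+O(sr),\qquad |f_l'-f_l|\le Cs\le C(s/r)f_l .
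\end{equation}
Thus $P,P'\in\mathcal P_n$ if $c$ is small and $n$ is large. In the balanced case $\pi^T\Gamma=0$, so $\omega'$ has the same row and column sums as $\omega$ and is balanced.

Let $\psi,\psi'$ be the coefficients under $P,P'$. The normal equations give $\int(y-\alpha^Tq)\,dF_l=\gamma_l$. So for $(j,k)\in\mathcal E$,
\[
 \E'[Y-\psi^T\xi\mid S=j]=s\Gamma_{jk}(\gamma_k-\gamma_j).
\]
Here $\gamma$ converges to its reference value, whose entries are distinct. Since $\E'[\xi\xi^T](\psi'-\psi)=\E'[\xi(Y-\psi^T\xi)]$, we get $\|\psi'-\psi\|\ge cs$.

\emph{Step 3: information in the audit.} Put $\Delta_{jl}=\omega'_{jl}f'_l-\omega_{jl}f_l$. At $\hat S=j$, the divergence in Lemma~\ref{lem:kl} is $d=\sum_l\Delta_{jl}^2/(\omega_{jl}f_lh_j)$. For $l\ne j$, \eqref{eq:perturb} gives
\[
 |\Delta_{jl}|\le Csf_l\,1\{(j,l)\in\mathcal E\}+Csr.
\]
The term $l=j$ is at most a constant times the sum of the others, because $\sum_l\Delta_{jl}=0$ and $\omega_{jj}f_j\ge c\,\omega_{jl}f_l$. Using $f_l\ge r$ and $h_j\ge cr$, we obtain
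\[
 d\le\frac{Cs^2}{r}\Big(1+\sum_{l:\,(j,l)\in\mathcal E}\frac{f_l}{h_j}\Big).
\]
For an arbitrary procedure define
\[
 \phi_j(w)=\frac1n\sum_{i=1}^n\mathbb P'(i\text{ is audited}\mid\hat S_i=j,\ W_i=w).
\]
The budget implies $n\int\phi_jh_j\,d\bar G\le m$, so $\int\phi_j\,dG_j^r\le Cm/n$. Rescaling a test shows that $\beta_{jl}(Cu)\le C\beta_{jl}(u)$ for $C\ge1$. Therefore
\[
 \E'\sum_{i\ \mathrm{audited}}1\{\hat S_i=j\}\frac{f_l(W_i)}{h_j(W_i)}=n\int\phi_j\,dG_l^r\le CN_{jl}/r .
\]
For a blind procedure $\phi_j$ is constant, and the right side can be replaced by $Cm$. As $mr\le N$, in every case
\[
 \mathrm{KL}(\mathbb P'\|\mathbb P)\le Cs^2N/r^2 .
\]
Taking $s=cr/\sqrt{1+N}$ in Lemma~\ref{lem:kl} gives a lower bound of that order.

For the term $n^{-1/2}$, take the reference law with $\hat S=S$. Choose $k$ with $\mathrm{Var}(\varepsilon\mid S=k)>0$, and a bounded function $h$ that has mean zero and is correlated with $\varepsilon$ under $G_k$. Replace $dG_k$ by $(1+cn^{-1/2}h)\,dG_k$. By the normal equations, $\psi$ moves by order $n^{-1/2}$. The divergence of the whole sample is at most $Cc^2$. This completes part 1.

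\emph{Step 4: necessity in part 2.} Suppose that $\kappa_n/\sqrt{1+N}$ is bounded away from zero along a subsequence. Then $s=cn^{-1/2}$ is allowed in Steps 2 and 3, and gives $\mathrm{TV}(\mathbb P,\mathbb P')\le1/3$. If $\tilde\psi$ had the oracle property under both laws, Theorem~\ref{thm:general} would give, under each,
\[
 \hat Q(\tilde\psi-\hat\psi)=R\psi+o_p(n^{-1/2}),\qquad\text{where } R\psi=\E[\hat\xi\hat\xi^T]\psi-\E[\hat\xi Y].
\]
The two expectations are the same under $P$ and $P'$. So the two values of $R\psi$ differ by at least $cn^{-1/2}$. The statistic on the left would then distinguish the laws with error probabilities tending to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
We first show that $N_{jk}\asymp\min\{nr\beta^0_{jk}(m/n),m\}$. Let $u>0$ and $r\le1/2$. If $\int\phi\,dG_j^r\le u$, then $\int\phi\,dG_j\le2u$, so $\beta_{jk}(u)\le\beta_{jk}^0(2u)+u\le3\beta^0_{jk}(u)$. We also know that $N_{jk}\le2m$. Conversely, multiply a test attaining $\beta^0_{jk}(u)$ by $\frac12\min\{1,u/(r\beta^0_{jk}(u))\}$. Since $G_j^r\le G_j+rG_k$, the result is feasible in \eqref{eq:N}. Its power is at least $\frac14\min\{\beta^0_{jk}(u),u/r\}$. The criterion now follows from Theorem~\ref{thm:main}, as does the first row of the table.

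Logistic errors have bounded likelihood ratios, so $\beta^0(u)\asymp u$. For normal errors, the inverse of $\beta^0$ is
\[
 v\mapsto\Phi(\Phi^{-1}(v)-d)\sim v\exp\big(-d\sqrt{2\log(1/v)}-d^2/2\big)\qquad(v\to0).
\]
This is regularly varying with index one. So $\beta^0(m/n)/r\to\infty$ if and only if the ratio of $m/n$ to its value at $v=r$ diverges. Also $\sqrt{2\log(1/r)}=\sqrt{\log n}+o(1)$. For bounded errors, each $G_k$ puts mass outside the support of the other, so $\beta^0\ge c$. In the last row, the upper-tail test of $\theta=0$ against $\theta=1$ with size $u$ has power $\Phi(0.6\,\Phi^{-1}(u)+2)$. This exceeds $u^{0.36}$ for small $u$, and $n^{-0.36}/r\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Let $\mathcal A$ be the set above the cutoff, and condition on the units $i\le n/2$. By the law of large numbers for uniform order statistics, a new unit has
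\[
 \Pr(\hat S=j,W\in\mathcal A)=(1+o_p(1))\,m'/(2n).
\]
The following statements hold with probability tending to one. The first condition of Lemma~\ref{lem:screen} is met with sample size $\lceil n/2\rceil$, and $F_j(\mathcal A)\le Cm/n$. The displayed probability is at most $C\{G_j(\mathcal A)+rG_k(\mathcal A)\}$. So either $G_j(\mathcal A)\ge cm/n$ or $rG_k(\mathcal A)\ge cm/n$. In both cases $\bar\phi\ge G_k(\mathcal A)/2$ gives $nr\bar\phi\ge c\nu$ and $\bar\phi\ge cm/n$. Finally, $\Pr(\hat S=k,W\in\mathcal A)\le\bar\phi+F_j(\mathcal A)\le C\bar\phi$. Apply Lemma~\ref{lem:screen}.
\end{proof}

Theorem~\ref{thm:joint} rests on the following global identification bound.

\begin{lemma}\label{lem:stable}
For a law in $\mathcal Q(r,\delta)$, suppose that $\|\E g_i(\tilde b)\|\le\epsilon\delta^{K+1}$ with $\epsilon\le c$. Then, after reordering the entries of $\tilde\gamma$,
\[
 \|\tilde\psi-\psi\|\le C\epsilon\delta,\qquad|\tilde\zeta_d-\zeta_d|\le C\epsilon\delta^d\quad(2\le d\le K+1).
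\]
\end{lemma}

\begin{proof}
Rescale by setting
\[
 t_k=\frac{\gamma_k-\gamma_1}\delta,\quad\tilde t_k=\frac{\tilde\gamma_k-\gamma_1}\delta,\quad a=\frac{\tilde\alpha-\alpha}\delta,\quad\eta_d=\frac{\zeta_d-\tilde\zeta_d}{\delta^d},
\]
and let $U_l=e^{\Lambda_\eta(D)}(x^lA_{\tilde t})$ for $l=0,1$. Consider the residuals $H_0$ and $H_1-\gamma_1H_0$ computed at $\tilde b$. By \eqref{eq:operator}, their means given $(S,\hat S,q)$ are $\delta^KU_0(t_S-a^Tq)$ and $\delta^{K+1}U_1(t_S-a^Tq)$.

Fix $l$. Put $f(k,q)=U_l(t_k-a^Tq)$, $\|f\|^2=\sum_k\E f(k,q)^2$, and $z=\hat\theta\otimes v(q)$. The hypothesis gives $\|\E[f(S,q)z]\|\le C\epsilon$. By Assumption~\ref{as:joint}(ii), $f(\hat S,q)=w^Tz$ almost surely for some $w$ with $\|w\|\le C\|f\|$. So \eqref{eq:relevance} yields $\|f\|^2\le C\epsilon\|f\|$. Hence
\[
 \E[e(q)^2]\le C\epsilon^2,\qquad\text{where }e(q)^2=\sum_{k,l}U_l(t_k-a^Tq)^2 .
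\]

The $t_k$ are bounded and at least one apart. By Lagrange interpolation, the coefficients of a polynomial of degree below $K$ are bounded by $C$ times its largest absolute value at these points. Apply this to $U_0(x-a^Tq)-A_t(x)$, a difference of monic polynomials. Its coefficients are at most $Ce(q)$. Since $\Lambda_\eta$ has no linear term, its coefficient on $x^{K-1}$ is $-Ka^Tq+\sum_k(t_k-\tilde t_k)$. Thus $\mathrm{Var}(a^Tq)\le C\epsilon^2$, and $\|a\|\le C\epsilon$.

Now fix a value of $q$ with $\|q\|\le L$ and $e(q)\le C\epsilon$. It follows that $U_0=A_t+O(\epsilon)$ coefficientwise. Leibniz's rule gives
\[
 U_1-xU_0=\Lambda_\eta'(D)U_0=\sum_{d=1}^K\eta_{d+1}U_0^{(d)}/d!.
\]
This polynomial has degree below $K$ and is $O(\epsilon)$ at the points $t_k-a^Tq$, so its coefficients are $O(\epsilon)$. The polynomial $U_0^{(d)}/d!$ has degree $K-d$, leading coefficient $\binom Kd$, and bounded coefficients. Solving the triangular system gives $\|\eta\|\le C\epsilon$. Therefore $A_{\tilde t}=e^{-\Lambda_\eta(D)}U_0=A_t+O(\epsilon)$. Since $|A_t'(t_k)|\ge1$, the polynomial $A_{\tilde t}$ has a root within $C\epsilon$ of each $t_k$.
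\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
\emph{Step 1: the rate of $\check b$.} Fix $\tau>0$, on which constants may now depend. Each entry of $g_i(\cdot)$ is a combination of finitely many monomials in $(Y_i,q_i,\hat\theta_i)$, of degree at most $K+1$ in $Y_i$. Its coefficients are bounded on the parameter ball. With probability at least $1-\tau$, the sample means of all these monomials are within $Cn^{-1/2}$ of their expectations. On that event, the population moment at $\check b$ has norm at most $Cn^{-1/2}$. If $\epsilon=Cn^{-1/2}\delta^{-K-1}$ is small, Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:gmmrate}
 \|\check\psi-\psi\|\le Cn^{-1/2}\delta^{-K}
\end{equation}
for some ordering of $\check\gamma$.

Index the Lagrange polynomials by that ordering. Their coefficients are $O(\delta^{1-K})$, so \eqref{eq:assign} is within $C\epsilon$ of its population value. In the rescaled variables of Lemma~\ref{lem:stable}, each of $a$, $\eta$ and $\tilde t-t$ is $O(\epsilon)$. By \eqref{eq:operator}, the population value is therefore $\omega_{jl}+O(\epsilon)$. Condition \eqref{eq:relevance} gives $\omega_{jj}\ge1/L$. Then Assumption~\ref{as:joint}(iv) gives $\omega_{jj}-\omega_{jl}\ge2/L^2$ for $l\ne j$. So \eqref{eq:assign} selects the right ordering.

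\emph{Step 2: part 1.} For fixed $\delta$, Step 1 and Lemma~\ref{lem:stable} give $\check b-b=O_p(n^{-1/2})$. The lemma also gives $\|\E g_i(\tilde b)\|\ge c\|\tilde b-b\|$ near $b$, so the singular values of $J$ are at least $c$. The function $g_i$ is a polynomial in the parameter, and its coefficients have uniformly bounded moments of order $(2K+3)/(K+1)>2$. Expanding the first-order condition about $b$ gives the stated representation. The same moment bound gives the law of large numbers for the sandwich estimator, and Lyapunov's condition.

\emph{Step 3: upper bound in part 2.} Put $\rho=r/\sqrt{1+mr}$. If $n^{-1/2}\delta^{-K}\le c\delta\rho$ with $c$ small, use \eqref{eq:gmmrate}. Otherwise it suffices to attain $n^{-1/2}+\delta\rho$.

Applying \eqref{eq:relevance} to $f(S,q)=x^T\xi$ gives $x^T\E[\hat\xi\xi^T]x\ge c\|x\|^2$. So $\E[\hat\xi\xi^T]=\E\hat Q-R$ has a bounded inverse. By Cauchy--Schwarz, so does $\E\hat Q$. Use the random audit in \eqref{eq:random}. Since $|(\hat\xi-\xi)^T\psi|\le L\delta\,1\{\hat S\ne S\}$, we also have $\E\|(\hat R-R)\psi\|\le C\delta\rho$. The two sums in \eqref{eq:identity} are $O_p(n^{-1/2})$ for any $r$. If $\rho$ is below a small constant, then with probability at least $1-\tau$ the matrix $\hat Q-\hat R$ has a bounded inverse and $\|\hat\psi^{bc}-\psi\|\le C(n^{-1/2}+\delta\rho)$. If $\rho$ is above that constant, use $\hat\psi$, whose error is $O_p(n^{-1/2}+\delta)$.

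\emph{Step 4: matching moments.} Let $t_k=2k$ and $A=A_t$. For small $s>0$, the polynomial $A+sA''$ has real roots
\[
 \tilde t_k=t_k-sA''(t_k)/A'(t_k)+O(s^2).
\]
Since $A''(t_K)/A'(t_K)=2\sum_{l<K}(t_K-t_l)^{-1}\ge1$, we have $|\tilde t_K-t_K|\ge s/2$. Let $\tilde E_l$ be the Lagrange basis at $\tilde t$. Define
\[
 B_{kl}=\big((1+sD^2)^{-1}\tilde E_l\big)(t_k),\qquad\mathcal L_k(h)=\sum_lB_{kl}(h+sh'')(\tilde t_l)-h(t_k).
\]
Then $B=I+O(s)$. By interpolation, $\mathcal L_k$ vanishes on polynomials of degree below $K$. In particular, the rows of $B$ sum to one. It also vanishes on $A$, and hence on all polynomials of degree at most $K$. Moreover $|\mathcal L_k(h)|\le Cs\|h\|_{C^2[0,2K+1]}$. Subtracting a Taylor polynomial from $h$ gives
\begin{equation}\label{eq:taylor}
 |\mathcal L_k(h)|\le Cs\sup_{[0,2K+1]}|h^{(K+1)}| .
\end{equation}

\emph{Step 5: lower bound in part 2.} Let $f$ be the logistic density. It satisfies $|f^{(d)}|\le C_df$ and $f(y-x)\le e^{|x|}f(y)$. Under both of the following laws, $\hat S$ is uniform, $\alpha=0$, and $q$ is uniform on a cube and independent of everything else. Put $Z=(1-r/8)I+(r/8)\mathbf 1\mathbf 1^T/K$.
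\begin{itemize}[nosep]
\item Under $P$, $\Pr(S=l\mid\hat S=j)=Z_{jl}$, $\gamma=\delta t$, and $\varepsilon$ has density $f$.
\item Under $P'$, $\Pr(S=l\mid\hat S=j)=(ZB)_{jl}$, $\gamma=\delta\tilde t$, and $\varepsilon$ has density $f+s\delta^2f''$.
\end{itemize}
In both cases $\varepsilon$ is independent of the labels. For $s\le cr$, the matrix $ZB$ is stochastic, its diagonal is at least $1-r/4$, and its symmetric part is at least $I/2$. The function $f+s\delta^2f''$ is a mean-zero density bounded by $2f$. So both laws lie in $\mathcal Q(r,\delta)$.

Put $h_y(x)=f(y-\delta x)$. The two densities of $Y$ given $\hat S=j$ differ by $\sum_kZ_{jk}\mathcal L_k(h_y)$. By \eqref{eq:taylor}, this is at most $Cs\delta^{K+1}f(y)$ in absolute value. Hence $\chi^2(P'_O\|P_O)\le Cs^2\delta^{2K+2}$. All the densities of $Y$ given $S$ are comparable to $f$, and they change by a factor $1+O(s)$. So the conditional probabilities of $S$ given $O$ are at least $cr$ under $P$, and they change by $O(s)$. Thus $d\le Cs^2/r$, and
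\[
 \mathrm{KL}(\mathbb P'\|\mathbb P)\le Cs^2\big(n\delta^{2K+2}+m/r\big).
\]
Take $s=c\min\{\rho,n^{-1/2}\delta^{-K-1}\}$. Since $\|\psi'-\psi\|\ge s\delta/2$, Lemma~\ref{lem:kl} gives the second term of the rate. For the first term, compare $P$ with the law that adds $cn^{-1/2}$ to every $\gamma_k$. Even with all labels revealed, the divergence of the sample is at most $Cc^2$.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem[Aigner(1973)]{Aigner}
Aigner, D. J. (1973). Regression with a binary independent variable subject to errors of observation. \emph{Journal of Econometrics} 1, 49--59.

\bibitem[Battaglia et~al.(2025)]{BCHS}
Battaglia, L., T. Christensen, S. Hansen, and S. Sacher (2025). Inference for regression with variables generated by AI or machine learning. arXiv:2402.15585, version of April 2025.

\bibitem[Canen and Enamorado(2026)]{CE}
Canen, N. and T. Enamorado (2026). When predictions become regressors: A split-sample correction for biases in downstream inference. arXiv:2608.02909.

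\bibitem[Chen et~al.(2008)]{CHL08}
Chen, X., Y. Hu, and A. Lewbel (2008). A note on the closed-form identification of regression models with a mismeasured binary regressor. \emph{Statistics \& Probability Letters} 78, 1473--1479.

\bibitem[Chen et~al.(2009)]{CHL09}
Chen, X., Y. Hu, and A. Lewbel (2009). Nonparametric identification and estimation of nonclassical errors-in-variables models without additional information. \emph{Statistica Sinica} 19, 949--968.

\bibitem[Christensen et~al.(2026)]{CGP}
Christensen, T., S. Gon\c{c}alves, and B. Perron (2026). Bootstrapping with AI/ML-generated labels. arXiv:2604.23770.

\bibitem[DiTraglia and Garc\'ia-Jimeno(2019)]{DG}
DiTraglia, F. J. and C. Garc\'ia-Jimeno (2019). Identifying the effect of a mis-classified, binary, endogenous regressor. \emph{Journal of Econometrics} 209, 376--390.

\bibitem[Egami and Shin(2026)]{ES}
Egami, N. and S. Shin (2026). Debiased inference for AI-generated data without gold-standard labels: Identification via multiple imperfect measurements. arXiv:2608.18294.

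\bibitem[Fuller(1987)]{Fuller}
Fuller, W. A. (1987). \emph{Measurement Error Models}. Wiley.

\bibitem[Heinrich and Kahn(2018)]{HK}
Heinrich, P. and J. Kahn (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Annals of Statistics} 46, 2844--2870.

\bibitem[Lindsay(1989)]{Lindsay}
Lindsay, B. G. (1989). Moment matrices: Applications in mixtures. \emph{Annals of Statistics} 17, 722--740.

\bibitem[Scott et~al.(2013)]{SBH}
Scott, C., G. Blanchard, and G. Handy (2013). Classification with asymmetric label noise: Consistency and maximal denoising. \emph{Conference on Learning Theory}.

\bibitem[Tao et~al.(2020)]{TZL}
Tao, R., D. Zeng, and D.-Y. Lin (2020). Optimal designs of two-phase studies. \emph{Journal of the American Statistical Association} 115, 1946--1959.

\bibitem[Zrnic and Cand\`es(2024)]{ZC}
Zrnic, T. and E. J. Cand\`es (2024). Active statistical inference. \emph{International Conference on Machine Learning}.

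\end{thebibliography}

\end{document}
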